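\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\baselineskip = 14pt

\title[Quasi-invariance for 2-$d$ NLW from a first moment bound]
{Quasi-invariance of Gaussian measures for the two-dimensional
cubic wave equation from a first moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

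\begin{abstract}
We give a short proof of the theorem of Oh and Tzvetkov on the
quasi-invariance of the Gaussian measures $\mu_s$ under the defocusing
cubic wave and Klein-Gordon flows on $\T^2$. The proof treats both
equations at once and applies to every real $s>1$. It reduces the
theorem to a first moment bound on the increment of the
$\H^{s+1}$-energy along the Galerkin flow, which follows from the
Cauchy-Schwarz inequality and one variance computation. Neither
weighted measures nor exponential moments are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}

A measure $\mu$ is {\it quasi-invariant} under a transformation $\Phi$
if $\mu$ and $\Phi_*\mu=\mu\circ\Phi^{-1}$ have the same null sets. For
Gaussian measures, the classical results of Cameron-Martin \cite{CM} and
Ramer \cite{RA} concern perturbations of the identity with values in the
Cameron-Martin space. Tzvetkov \cite{Tz} showed that energy estimates
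give quasi-invariance for Hamiltonian PDEs beyond the reach of Ramer's
theorem.

In \cite{OT}, Oh and Tzvetkov treated the cubic wave and Klein-Gordon
equations on $\T^2$. They construct a weighted Gaussian measure from a
renormalized energy by Nelson's argument. They then show, by a
Littlewood-Paley case analysis, that the $L^p$-norms of the time
derivative of this energy grow at most linearly in $p$, and conclude
with a differential inequality for the measure of a transported set.
Gunaratnam, Oh, Tzvetkov, and Weber \cite{GOTW} simplified the energy
estimate and reached $\T^3$, using Besov spaces, a variational formula,
and the localization to bounded sets of Planchon, Tzvetkov, and
Visciglia \cite{PTV}. Fractional regularities were treated by Sosoe,
Trenberth, and Xian \cite{STX} and by Forlano and Tolomeo \cite{FT2}.
All of these proofs construct a weighted measure and rely on exponential
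integrability, possibly in the form of linear growth of $L^p$-norms. The
recent abstract criterion of Tolomeo and Visciglia \cite{TV} also
assumes exponential integrability.

In the present paper, we bypass both steps. The exponential moments
serve to control the energy at time $t$, where the law of the solution
is unknown. We instead write the solution as a linear wave, whose law is
known at all times, plus a smoother remainder with a deterministic
bound. This gives only a first moment bound on the logarithm of the
density, but such a bound suffices for absolute continuity.

\subsection{Main result}

Let $\T^2=(\R/2\pi\Z)^2$, equipped with the normalized Lebesgue
measure.\footnote{In \cite{OT}, the torus is written as $(\R/\Z)^2$ and
the factors $2\pi$ are suppressed, which amounts to this convention.}
We consider real-valued solutions to
\begin{equation}\label{NLW}
\dt^2u-\Delta u+mu+u^3=0,\qquad m\in\{0,1\}.
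\end{equation}
This is the nonlinear wave equation (NLW) when $m=0$ and the nonlinear
Klein-Gordon equation (NLKG) when $m=1$. With $J=\sqrt{1-\Delta}$, we
write both as
\begin{equation}\label{sys}
\begin{cases}
\dt u=v\\
\dt v=-J^2u-f(u),
\end{cases}
\qquad f(u)=u^3+(m-1)u.
\end{equation}
Set $\H^\rho=H^\rho(\T^2)\times H^{\rho-1}(\T^2)$, with
$\|(u,v)\|_{\H^\rho}^2=\|J^\rho u\|_{L^2}^2+\|J^{\rho-1}v\|_{L^2}^2$.
The conserved energy satisfies
\begin{equation}\label{E}
E(u,v)=\frac12\|(u,v)\|_{\H^1}^2
+\int_{\T^2}\Big(\frac{u^4}{4}+\frac{m-1}{2}u^2\Big)
\ \geq\ \frac12\|(u,v)\|_{\H^1}^2-\frac14 .
\end{equation}
Since $H^1\subset L^6$, the map $f:H^1\to L^2$ is Lipschitz on bounded
sets. As is classical, a contraction argument and \eqref{E} then give a
global flow $\{\Phi(t)\}_{t\in\R}$, which is a group of homeomorphisms
of $\H^1$.

Let $\mu_s$ be the law of the pair
\begin{equation}\label{series}
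\vec u_0=\bigg(\sum_{n\in\Z^2}\frac{g_n}{\jb n^{s+1}}e^{in\cdot x},\
\sum_{n\in\Z^2}\frac{h_n}{\jb n^{s}}e^{in\cdot x}\bigg),
\qquad \jb n=(1+|n|^2)^{\frac12}.
\end{equation}
Here $g_n,h_n$ are standard complex Gaussian random variables with
$\E|g_n|^2=\E|h_n|^2=1$, except that $g_0,h_0$ are standard real
Gaussians. They are independent apart from the relations
$g_{-n}=\cj{g_n}$ and $h_{-n}=\cj{h_n}$. For $\rho<s$, we have
$\E\|\vec u_0\|_{\H^\rho}^2<\infty$ and hence $\mu_s(\H^\rho)=1$. When
$s>1$, we regard $\mu_s$ as a Borel measure on $\H^1$. The choice of
$\H^1$ rather than $\H^\rho$, $1<\rho<s$, is immaterial, since Borel
subsets of $\H^\rho$ are Borel in $\H^1$.

\begin{theorem}\label{THM:1}
Let $s>1$ and $m\in\{0,1\}$. Then, for every $t\in\R$, the measures
$\Phi(t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous.
\end{theorem}

The case of even integers $s\geq2$ is the main result of \cite{OT}
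(Theorem 1.1 there for NLW and Theorem 1.2 for NLKG).

\subsection{Remarks \& comments}

The contribution of this paper is the proof. We do not claim that the
range of $s$ is new: it is pointed out in \cite[Subsection 1.2]{FT2}
that the estimates there cover NLKG for all $s>0$. Our argument is
qualitative, and it does not recover the H\"older-type bound on the
weighted measure of transported sets that \cite{OT} obtains as a
by-product.

Several ingredients are borrowed. The renormalized integration by parts
\eqref{ibp} is due to Oh and Tzvetkov \cite{OT}, and the commutator
\eqref{comm} appears in \cite{STX,FT2}. The restriction to a ball of
initial data comes from \cite{PTV}. The explicit density was estimated
along trajectories by Debussche and Tsutsumi \cite{DT}; see also
\cite{FT1,TV}. The decomposition into a Gaussian part and a smoother
remainder is that of Bourgain \cite{BO} and Da Prato-Debussche
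\cite{DPD}. Coe and Tolomeo \cite{CT} proposed, as a heuristic test for
quasi-invariance, a second moment bound on the time integral of the
energy derivative along the linear flow; their proof of
quasi-invariance uses exponential moments. Finally, the argument in
Section~\ref{SEC:4} is a form of Le Cam's first lemma
\cite{LC}, \cite[Lemma 6.4]{vdV}, which relates contiguity to tightness
of likelihood ratios. We prove the version that we need.

To our knowledge, the new points are the use of tightness in place of
exponential integrability in this problem, and the single estimate
(Proposition~\ref{PROP:main}) that handles all the terms in the energy
increment. Apart from the existence of the flow, we use only textbook
facts: Sobolev embeddings, the algebra property of $H^\rho(\T^2)$ for
$\rho>1$, Liouville's theorem, and Wick's formula for four Gaussians.

\subsection{The energy increment}

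Let $\pi_N$ be the projection onto the frequencies $\{|n|\leq N\}$,
$N\in\N$. Consider the following ordinary differential equation on the
finite-dimensional space $\pi_N\H^1$:
\begin{equation}\label{sysN}
\begin{cases}
\dt u_N=v_N\\
\dt v_N=-J^2u_N-\pi_Nf(u_N)\\
(u_N,v_N)|_{t=0}=\pi_N\vec u_0 .
\end{cases}
\end{equation}
It conserves $E$, so its solutions are global. We write
$\Phi_N(t)\vec u_0=(u_N(t),v_N(t))$ and define the {\it energy
increment}
\[
D_N(t)=\frac12\|\Phi_N(t)\vec u_0\|_{\H^{s+1}}^2
-\frac12\|\pi_N\vec u_0\|_{\H^{s+1}}^2,
\]
viewed as a function of $\vec u_0$. By \eqref{sysN}, we have
\[
\frac{d}{dt}D_N=-\int_{\T^2}J^sv_N\,J^sf(u_N)
=-\int_{\T^2}f'(u_N)\,J^su_N\,J^sv_N-\mathcal C_N,
\]
where
\begin{equation}\label{comm}
\mathcal C_N=\int_{\T^2}J^sv_N\,\big(J^s(u_N^3)-3u_N^2J^su_N\big).
\end{equation}
As in \cite{OT}, set
\[
q_N=(J^su_N)^2-\sum_{|n|\leq N}\jb n^{-2}.
\]
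The subtracted constant does not depend on time, so
$\dt q_N=2J^su_N\,J^sv_N$. Since also $\dt f'(u_N)=6v_Nu_N$, an
integration by parts in time gives
\begin{equation}\label{ibp}
D_N(t)=-\frac12\bigg[\int_{\T^2}q_N\,(3u_N^2+m-1)\bigg]_{0}^{t}
+\int_0^t\bigg(3\int_{\T^2}q_Nv_Nu_N-\mathcal C_N\bigg)dt'.
\end{equation}

For the rest of the paper, we fix $s>1$ and set
\[
\eps=\tfrac15\min(s-1,1),\qquad \s=s-\eps>1,\qquad
B_R=\{\vec u_0:\|\vec u_0\|_{\H^\s}\leq R\}.
\]

\begin{theorem}\label{THM:2}
Given $R,T>0$, there exists $C(R,T)$ such that
\[
\int_{B_R}|D_N(t)|\,d\mu_s\leq C(R,T)
\]
for all $N\in\N$ and $|t|\leq T$.
\end{theorem}

\subsection{Organization and notation}

Section~\ref{SEC:2} contains two standard lemmas on \eqref{sysN}. We
prove Theorem~\ref{THM:2} in Section~\ref{SEC:3} and deduce
Theorem~\ref{THM:1} from it in Section~\ref{SEC:4}.

Implicit constants depend only on $s$. The constant $C(R,T)$ may change
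from line to line, but never depends on $N$. We write $\E$ for the
expectation with respect to $\mu_s$, and
\[
\Gamma=\{(n_1,n_2,n_3,n_4)\in(\Z^2)^4: n_1+n_2+n_3+n_4=0\}.
\]

\section{On the truncated dynamics}\label{SEC:2}

Let $S(t)$ be the flow of \eqref{sys} with $f$ replaced by $0$. It is an
isometry of every $\H^\rho$. Duhamel's formula reads
\begin{equation}\label{duh}
\Phi_N(t)\vec u_0=S(t)\pi_N\vec u_0+\vec w_N(t),\qquad
\vec w_N(t)=-\int_0^tS(t-t')\big(0,\pi_Nf(u_N(t'))\big)dt'.
\end{equation}

\begin{lemma}\label{LEM:det}
\textup{(i)} For $\vec u_0\in B_R$, $|t|\leq T$, and $N\in\N$, we have
\[
\|\Phi_N(t)\vec u_0\|_{\H^\s}+\|\vec w_N(t)\|_{\H^{\s+1}}\leq C(R,T).
\]
\textup{(ii)} For $\vec u_0\in\H^1$ and $t\in\R$, we have
$\Phi_N(t)\vec u_0\to\Phi(t)\vec u_0$ in $\H^1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{E} and the conservation of $E$, the $H^1$-norm of $u_N(t)$ is
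bounded in terms of $\|\vec u_0\|_{\H^1}$, uniformly in $N$ and $t$.

(i) By \eqref{duh}, a bound on $f(u_N)$ in $H^\rho$ over $[-T,T]$ gives
a bound on $\vec w_N$ in $\H^{\rho+1}$, and hence a bound on $(u_N,v_N)$
in $\H^{\min(\s,\rho+1)}$. We can start with $\rho=\frac12$, since the
embedding $L^{4/3}\subset H^{-1/2}$ yields
\[
\|u^3\|_{H^{1/2}}\les\|u^3\|_{L^2}+\|u^2\nabla u\|_{L^{4/3}}
\leq\|u\|_{L^6}^3+\|u\|_{L^8}^2\|\nabla u\|_{L^2}\les\|u\|_{H^1}^3 .
\]
As $H^{\min(\s,\rho+1)}$ is an algebra, we may then replace $\rho$ by
$\min(\s,\rho+1)$ and repeat. We reach $\rho=\s$ in finitely many steps.

(ii) Let $(u,v)(t)=\Phi(t)\vec u_0$ and
$d_N(t)=\|\Phi(t)\vec u_0-\Phi_N(t)\vec u_0\|_{\H^1}$. Subtracting the
two Duhamel formulas and using the Lipschitz bound on $f:H^1\to L^2$, we
obtain, for $0\leq t\leq T$,
\[
d_N(t)\leq\|(1-\pi_N)\vec u_0\|_{\H^1}
+\int_0^T\|(1-\pi_N)f(u)\|_{L^2}\,dt'+C\int_0^td_N(t')\,dt',
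\]
where $C$ depends only on $\|\vec u_0\|_{\H^1}$. The first two terms
tend to $0$ by dominated convergence, and Gronwall's inequality gives
the claim. Negative times are treated in the same way.
\end{proof}

\begin{lemma}\label{LEM:cov}
For every $t\in\R$ and every Borel function $G\geq0$ on $\H^1$, we have
\begin{equation}\label{cov}
\E\big[G(\Phi_N(t)\vec u_0)\,e^{-D_N(t)}\big]
=\E\big[G(\pi_N\vec u_0)\big].
\end{equation}
Moreover, $S(t)\pi_N\vec u_0$ and $\pi_N\vec u_0$ have the same law
under $\mu_s$.
\end{lemma}

\begin{proof}
By \eqref{series}, the law of $\pi_N\vec u_0$ is
$Z_N^{-1}\exp(-\frac12\|y\|_{\H^{s+1}}^2)\,dy$, where $dy$ is a Lebesgue
measure on $\pi_N\H^1$. The left-hand side of \eqref{cov} is therefore
\[
Z_N^{-1}\int G(\Phi_N(t)y)
\exp\big(-\tfrac12\|\Phi_N(t)y\|_{\H^{s+1}}^2\big)\,dy .
\]
The vector field in \eqref{sysN} is divergence free, so $\Phi_N(t)$
preserves $dy$ by Liouville's theorem. This proves \eqref{cov}. The same
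computation with $f$ replaced by $0$, for which the increment vanishes,
gives the second claim.
\end{proof}

\section{First moment bound on the energy increment}\label{SEC:3}

In this section, we prove Theorem~\ref{THM:2}. Every term in \eqref{ibp}
has two factors of regularity $H^{-\eps}$ and two factors of positive
regularity. We use randomness only for the first two.

\subsection{A lattice sum}

On $\Gamma$, define the weight
\[
W=\jb{n_2}^{2\eps-2}\jb{n_3}^{2-2\s}\jb{n_4}^{-2\s}.
\]

\begin{lemma}\label{LEM:sum}
For every $n_1\in\Z^2$, we have
\begin{equation}\label{sum}
\sum_{n_2+n_3+n_4=-n_1}W\les\jb{n_1}^{-2\eps}.
\end{equation}
Consequently,
\begin{equation}\label{quad}
\sum_\Gamma\big|\ft a(n_1)\ft b(n_2)\ft\phi(n_3)\ft\psi(n_4)\big|
\les\|a\|_{H^{-\eps}}\|b\|_{H^{1-\eps}}
\|\phi\|_{H^{\s-1}}\|\psi\|_{H^\s}.
\end{equation}
\end{lemma}

\begin{proof}
The exponents $\alpha=2-4\eps$ and $\beta=2s-2-4\eps$ are positive, and
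$\kappa=\alpha+\beta=2s-8\eps>2$. Since
$\jb{n_1}\leq3\jb{n_2}\jb{n_3}\jb{n_4}$ on $\Gamma$, we have
\[
\jb{n_1}^{2\eps}W\les\jb{n_2}^{-\alpha}\jb{n_3}^{-\beta}
\jb{n_4}^{-(2s-4\eps)}
\leq\big(\jb{n_2}^{-\kappa}+\jb{n_3}^{-\kappa}\big)\jb{n_4}^{-\kappa}.
\]
Summing the first term over $(n_2,n_4)$ and the second over $(n_3,n_4)$
gives \eqref{sum}. By the Cauchy-Schwarz inequality, the square of the
left-hand side of \eqref{quad} is at most
\[
\bigg(\sum_\Gamma W|\ft a(n_1)|^2\bigg)
\bigg(\sum_\Gamma W^{-1}\big|\ft b(n_2)\ft\phi(n_3)\ft\psi(n_4)\big|^2\bigg).
\]
The first factor is $\les\|a\|_{H^{-\eps}}^2$ by \eqref{sum}. The second
equals $\|b\|_{H^{1-\eps}}^2\|\phi\|_{H^{\s-1}}^2\|\psi\|_{H^\s}^2$.
\end{proof}

\subsection{The main estimate}

Fix $N$ and $t$, and let $b=J^su_N(t)$. We consider two choices of a
function $a$ and a counterterm $\gamma$:
\begin{align*}
\text{(A)}\quad& a=J^su_N(t),&&
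\gamma(n_1,n_2)=\jb{n_1}^{-2}\,\ind_{\{n_1+n_2=0,\ |n_1|\leq N\}},\\
\text{(B)}\quad& a=J^{s-1}v_N(t),&&\gamma(n_1,n_2)=0.
\end{align*}
Given a bounded function $K:\Gamma\to\R$, independent of $\vec u_0$,
define a bilinear form on trigonometric polynomials by
\[
\Lambda(\phi,\psi)=\sum_\Gamma K\cdot
\big(\ft a(n_1)\ft b(n_2)-\gamma(n_1,n_2)\big)\ft\phi(n_3)\ft\psi(n_4).
\]
Let $\|\Lambda\|$ be the supremum of $|\Lambda(\phi,\psi)|$ over
$\|\phi\|_{H^{\s-1}}\leq1$ and $\|\psi\|_{H^\s}\leq1$. It is a lower
semicontinuous function of $\vec u_0$, hence measurable. Taking this
supremum allows us to choose $\phi$ and $\psi$ depending on $\vec u_0$
later.

\begin{proposition}\label{PROP:main}
In both cases \textup{(A)} and \textup{(B)}, we have
\[
\int_{B_R}\|\Lambda\|\,d\mu_s\leq C(R,T)\sup_\Gamma|K|
\]
for all $N\in\N$ and $|t|\leq T$.
\end{proposition}

\begin{proof}
We may assume that $|K|\leq1$. Following \eqref{duh}, write $a=a_0+a_1$
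and $b=b_0+b_1$, where $a_0,b_0$ come from $S(t)\pi_N\vec u_0$ and
$a_1,b_1$ come from $\vec w_N(t)$. Then
\begin{equation}\label{split}
\ft a(n_1)\ft b(n_2)-\gamma
=\big(\ft{a_0}(n_1)\ft{b_0}(n_2)-\gamma\big)
+\ft{a_0}(n_1)\ft{b_1}(n_2)+\ft{a_1}(n_1)\ft b(n_2).
\end{equation}

\smallskip\noindent
$\bullet$ {\bf The terms containing the remainder.}
For $\vec u_0\in B_R$, Lemma~\ref{LEM:det}\,(i) gives
\[
\|a_0\|_{H^{-\eps}}+\|b\|_{H^{-\eps}}
+\|a_1\|_{H^{1-\eps}}+\|b_1\|_{H^{1-\eps}}\leq C(R,T).
\]
We apply \eqref{quad} to the last two terms in \eqref{split}, exchanging
$n_1$ and $n_2$ for the last one. On $B_R$, they contribute at most
$C(R,T)$ to $\|\Lambda\|$.

\smallskip\noindent
$\bullet$ {\bf The Gaussian term.}
The first term in \eqref{split} contributes
$\sum_{n_3,n_4}X(n_3,n_4)\ft\phi(n_3)\ft\psi(n_4)$ to
$\Lambda(\phi,\psi)$, where
\[
X(n_3,n_4)=\sum_{n_1+n_2=-n_3-n_4}K\cdot
\big(\ft{a_0}(n_1)\ft{b_0}(n_2)-\gamma(n_1,n_2)\big).
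\]
By the Cauchy-Schwarz inequality, its contribution to $\|\Lambda\|$ is
at most $Y$, where
\[
Y^2=\sum_{n_3,n_4}\jb{n_3}^{2-2\s}\jb{n_4}^{-2\s}|X(n_3,n_4)|^2 .
\]
It remains to show that $\E[Y^2]\les1$.

By Lemma~\ref{LEM:cov} and \eqref{series}, the family
$(\ft{a_0}(n),\ft{b_0}(n))_{|n|\leq N}$ has the same law as
$(\jb n^{-1}\xi_n,\jb n^{-1}g_n)_{|n|\leq N}$, where $\xi=g$ in case (A)
and $\xi=h$ in case (B). In particular,
$\gamma(n_1,n_2)=\E[\ft{a_0}(n_1)\ft{b_0}(n_2)]$ in both cases. Fix
$n\in\Z^2$ and set $\zeta_k=\xi_kg_{n-k}-\E[\xi_kg_{n-k}]$. Since
$\E[g_k\cj{g_l}]=\E[h_k\cj{h_l}]=\delta_{k,l}$ and $\E[h_k\cj{g_l}]=0$
for all $k,l\in\Z^2$, Wick's formula gives
\begin{align*}
\E[\zeta_k\cj{\zeta_l}]
&=\E[\xi_k\cj{\xi_l}]\,\E[g_{n-k}\cj{g_{n-l}}]
+\E[\xi_k\cj{g_{n-l}}]\,\E[g_{n-k}\cj{\xi_l}]\\
&=\begin{cases}
\delta_{k,l}+\delta_{k,n-l}&\text{in case (A)},\\
\delta_{k,l}&\text{in case (B)}.
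\end{cases}
\end{align*}
Hence $\E|\sum_kc_k\zeta_k|^2\leq2\sum_k|c_k|^2$ for any finitely
supported sequence $\{c_k\}$. With $n=-n_3-n_4$, this yields
\[
\E|X(n_3,n_4)|^2\leq2\sum_{n_1+n_2=-n_3-n_4}\jb{n_1}^{-2}\jb{n_2}^{-2}.
\]
Using $\jb{n_2}^{-2}\leq\jb{n_2}^{2\eps-2}$ and \eqref{sum}, we conclude
that
\[
\E[Y^2]\leq2\sum_\Gamma\jb{n_1}^{-2}W
\les\sum_{n_1\in\Z^2}\jb{n_1}^{-2-2\eps}<\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}

We show that each term in \eqref{ibp} is of the form
$\Lambda(\phi,\psi)$. In case (A) with $K=1$, we have
$\Lambda(\phi,\psi)=\int_{\T^2}q_N\phi\psi$. The three terms containing
$q_N$ thus correspond to
\[
(\phi,\psi)=(u_N,u_N),\qquad(1,1),\qquad(v_N,u_N).
\]

We turn to the commutator \eqref{comm}. On the Fourier side, it reads
\[
\mathcal C_N=\sum_\Gamma\jb{n_1}^sM\,
\ft{v_N}(n_1)\ft{u_N}(n_2)\ft{u_N}(n_3)\ft{u_N}(n_4),
\]
where $M=\jb{n_1}^s-\jb{n_2}^s-\jb{n_3}^s-\jb{n_4}^s$. The summand is
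symmetric in $n_2,n_3,n_4$. We may therefore restrict the sum to the
region $|n_2|\geq|n_3|\geq|n_4|$, after inserting the number
$\nu\in\{1,3,6\}$ of distinct orderings of $(|n_2|,|n_3|,|n_4|)$. This
gives $\mathcal C_N=\Lambda(Ju_N,u_N)$ in case (B), with
\[
K=\nu\,\ind_{\{|n_2|\geq|n_3|\geq|n_4|\}}
\frac{\jb{n_1}M}{\jb{n_2}^s\jb{n_3}} .
\]
In this region, $|\jb{n_1}-\jb{n_2}|\leq|n_3+n_4|\leq2\jb{n_3}$, and in
particular $\jb{n_1}\leq3\jb{n_2}$. By the mean value theorem and $s>1$,
\[
|M|\leq\big|\jb{n_1}^s-\jb{n_2}^s\big|+2\jb{n_3}^s
\les\jb{n_2}^{s-1}\jb{n_3}.
\]
Hence $|K|\les1$.

For all four terms, Lemma~\ref{LEM:det}\,(i) gives
$\|\phi\|_{H^{\s-1}}\|\psi\|_{H^\s}\leq C(R,T)$ on $B_R$, at every time
in $[-T,T]$. By Proposition~\ref{PROP:main}, each term is then bounded
in $L^1(B_R,d\mu_s)$ by $C(R,T)$ at every such time.
Theorem~\ref{THM:2} now follows from \eqref{ibp} and Fubini's
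theorem.\qed

\section{Proof of Theorem \ref{THM:1}}\label{SEC:4}

Fix $t\in\R$. For $\lambda>0$, set
$\delta(\lambda)=\sup_N\mu_s(D_N(t)>\lambda)$. By Theorem~\ref{THM:2}
with $T=1+|t|$ and Markov's inequality, we have
\[
\delta(\lambda)\leq\mu_s(B_R^c)+C(R,T)\lambda^{-1}
\]
for every $R>0$. Since $\mu_s(\H^\s)=1$, letting $\lambda\to\infty$ and
then $R\to\infty$ shows that $\delta(\lambda)\to0$ as
$\lambda\to\infty$.

Let $G:\H^1\to[0,1]$ be continuous. On the set $\{D_N(t)\leq\lambda\}$,
we have $1\leq e^{\lambda}e^{-D_N(t)}$. Hence, by \eqref{cov},
\[
\E\big[G(\Phi_N(t)\vec u_0)\big]
\leq e^\lambda\,\E\big[G(\pi_N\vec u_0)\big]+\delta(\lambda).
\]
We let $N\to\infty$. Lemma~\ref{LEM:det}\,(ii) and dominated convergence
give
\[
\E\big[G(\Phi(t)\vec u_0)\big]
\leq e^\lambda\,\E\big[G(\vec u_0)\big]+\delta(\lambda).
\]
Given a closed set $A\subset\H^1$, take
$G=\max(0,1-j\operatorname{dist}(\,\cdot\,,A))$ and let $j\to\infty$. We
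obtain
\begin{equation}\label{final}
\Phi(t)_*\mu_s(A)\leq e^\lambda\mu_s(A)+\delta(\lambda).
\end{equation}
A finite Borel measure on a metric space is inner regular with respect
to closed sets, so \eqref{final} holds for every Borel set $A$. If
$\mu_s(A)=0$, then letting $\lambda\to\infty$ gives
$\Phi(t)_*\mu_s(A)=0$. Thus $\Phi(t)_*\mu_s\ll\mu_s$.

Since $t$ was arbitrary, we also have $\Phi(-t)_*\mu_s\ll\mu_s$. Pushing
this relation forward by $\Phi(t)$ gives $\mu_s\ll\Phi(t)_*\mu_s$, and
Theorem~\ref{THM:1} is proved.\qed

\end{document}
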